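\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb{Z}}}
\def\fieldk{\mathbf{k}}
\def\proj{\text{-}\mathrm{pmod}}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}

\title{Slarc diagrams as monomials and categorifications of the polynomial ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} We give a short proof of the theorem of Khovanov and Sazdanovi\'c that the slarc algebra categorifies $\Z[x]$ and satisfies Bernstein--Gelfand--Gelfand reciprocity. The diagrams spanning the $n$-th projective module are matched with monomials in $n+1$ variables. The isomorphism with $\Z[x]$ then becomes a Hilbert series, and the resolution of standard modules becomes a case of the K\"unneth formula.

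\tableofcontents

\section{Introduction}

M.~Khovanov and R.~Sazdanovi\'c \cite{KS1} lifted the ring $\Z[x]$ to the monoidal category of finitely generated projective modules over an algebra $A^-$ of planar diagrams. Their main result says that the indecomposable projectives $P_n$ have classes $x^n$, that the standard modules $M_n$ have classes $(x-1)^n$, and that these two families are tied to the simple modules $L_n$ by the reciprocity law
$$[P_n:M_m]=[M_m:L_n]$$
of Bernstein, Gelfand and Gelfand \cite{BGG}. The full statement is Theorem~\ref{main} below.

The original proof classifies projectives by way of the Krull--Schmidt property, the list of simple modules, and an induction which splits off one summand at a time. It finds $[M_n]$ by inverting a matrix of binomial coefficients. It then builds a resolution of $M_n$ by hand, proves exactness by cutting the complex into cubes, and compares the result with tensor products. Later work places parts of this argument in general theories: locally finite-dimensional algebras in \cite[Section 2.1]{KS2}, and algebras and categories with a triangular decomposition in \cite{BS,SS}.

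The proof given here needs none of these steps or theories. It rests on an isomorphism of vector spaces
$$P_n\cong V\otimes V^{\otimes n},\qquad V=\fieldk[y],$$
under which adding a short arc on the right of a diagram means inserting a tensor factor $1$. The variable $x$ is the Hilbert series of $V$, and $x-1$ is that of $V/\fieldk$. This one observation gives the classes of $P_n$ and $M_n$ and the uniqueness of all multiplicities, and it reduces the resolution of $M_n$ to the injectivity of $\fieldk\ra V$. The classification of projectives takes a single conjugation. In Section~\ref{plus} the same argument yields the second categorification found in \cite{KS1}.

Several ingredients are borrowed. The filtration by width and the complex $C^{\otimes n}$ come from \cite{KS1}. Recording a basis diagram of $M_n$ by the gaps between its long arcs is a device from the proof of the Noetherian property there. G\"unt\"urk\"un and Snowden \cite{GS} similarly identify the principal modules of the increasing monoid with polynomial rings, and study Hilbert series of its modules. The sequence of dimensions behind our Hilbert series is considered in \cite[Section 2.1]{KS2}, and the formula conjugating two nearby idempotents is classical. What we add is the extension of gap coordinates from $M_n$ to $P_n$, compatibly with the maps between projectives, and the proof built on it. The further results of \cite{KS1} on Noetherianity, Koszulity and functors are neither used nor reproved. The only outside fact we need, beyond linear algebra and the basic language of modules, is the K\"unneth formula: over a field, the homology of a tensor product of complexes is the tensor product of their homologies.

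\section{The slarc algebra and its Grothendieck ring}

Fix a field $\fieldk$. We begin with the definitions from \cite{KS1}. Mark $m$ points on the left edge of a vertical strip and $n$ points on the right edge, and number each set from the top. Choose $k$ points on each side and join them in order by disjoint long arcs, or \emph{larcs}. Attach to every other point a short arc, or \emph{sarc}, which ends inside the strip. The result is a \emph{diagram} of \emph{width} $k$. It is determined by the two chosen subsets, and ${}_mB_n$ denotes the set of all such diagrams; see Figure~\ref{fig}.

The algebra $A^-$ has all diagrams as a basis. Two diagrams are multiplied by placing them side by side. The product is zero if the numbers of points on the common edge differ, or if two sarcs join there into a \emph{floating arc}. The diagrams $1_n\in{}_nB_n$ without sarcs are orthogonal idempotents, and a \emph{module} is a left module $M$ with $M=\bigoplus_n1_nM$. We use three families of modules:
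\begin{itemize}
\item $P_n=A^-1_n$ is spanned by the diagrams with $n$ right endpoints;
\item the \emph{standard module} $M_n$ is $P_n$ modulo the span of diagrams having a right sarc;
\item $L_n$ is $P_n$ modulo the span of all diagrams other than $1_n$.
\end{itemize}
As in \cite{KS1}, the multiplicity $[M:L_n]$ is defined to be $\dim 1_nM$.

We have $\Hom(P_n,M)=1_nM$. Thus maps $P_n\ra P_m$ are right multiplications by elements of $1_nA^-1_m$, and the category $A^-\proj$ of finitely generated projectives consists of the direct summands of finite sums of $P_n$'s. Putting one diagram above another is compatible with multiplication. Extended to direct sums and summands, this operation makes $A^-\proj$ monoidal, with $P_n\otimes P_m=P_{n+m}$. So the split Grothendieck group $K_0(A^-)$ of $A^-\proj$ is a ring. A module with a finite resolution in $A^-\proj$ has a class in this ring, the alternating sum of the terms, and such modules are tensored by tensoring their resolutions.

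\begin{figure}[h]
\begin{tikzpicture}[xscale=0.9,yscale=0.5]
\draw[dashed] (0,-0.3)--(0,-6.7);
\draw[dashed] (4,-0.3)--(4,-6.7);
\draw[thick] (0,-2)--(4,-2);
\draw[thick] (0,-5)--(4,-5);
\foreach \h in {1,3,4,6} \draw[thick] (0,-\h)--(0.9,-\h);
\foreach \h in {3.5,6} \draw[thick] (4,-\h)--(3.1,-\h);
\draw (-0.2,-0.7)--(-0.4,-0.7)--(-0.4,-1.3)--(-0.2,-1.3);
\draw (-0.2,-1.7)--(-0.4,-1.7)--(-0.4,-4.3)--(-0.2,-4.3);
\draw (-0.2,-4.7)--(-0.4,-4.7)--(-0.4,-6.3)--(-0.2,-6.3);
\node[left] at (-0.5,-1) {$c_0=1$};
\node[right] at (4.2,-2) {$c_1=3$};
\node[right] at (4.2,-3.5) {$c_2=0$};
\node[right] at (4.2,-5) {$c_3=2$};
\node[right] at (4.2,-6) {$c_4=0$};
\end{tikzpicture}
\caption{The diagram in ${}_6B_4$ with monomial $y\otimes y^3\otimes1\otimes y^2\otimes1$.}
\label{fig}
\end{figure}

\medskip
\begin{center}\textbf{Diagrams as monomials}\end{center}
\medskip

Let $V=\fieldk[y]$, regarded as a graded vector space.

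\begin{lemma}\label{mono}
There are linear isomorphisms $P_n\cong V\otimes V^{\otimes n}$, $n\ge0$, taking diagrams to monomials $y^{c_0}\otimes y^{c_1}\otimes\dots\otimes y^{c_n}$, such that:
\begin{enumerate}
\item[(a)] the number of left endpoints is $c_0+\dots+c_n$;
\item[(b)] for $1\le i\le n$, the $i$-th right endpoint carries a sarc if and only if $c_i=0$;
\item[(c)] inserting a right sarc into a diagram inserts a factor $1$ in the corresponding place.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the column of left endpoints just above each larc. Let $c_0$ be the size of the top block, which may be empty. If a larc ends at the $i$-th right point, let $c_i\geq1$ be the size of the block that starts with this larc. Otherwise put $c_i=0$. Every sequence of $n+1$ non-negative integers arises exactly once: the nonzero entries among $c_1,\dots,c_n$ locate the right ends of the larcs, and the block sizes locate their left ends. Properties (a) and (b) hold by construction, and (c) holds because a new right sarc does not change the blocks.
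\end{proof}

For a module $M$ with all $1_mM$ finite-dimensional, put
$$\chi(M)=(1-t)\sum_{m\ge0}\dim(1_mM)\,t^m\in\Z[[t]],\qquad\text{and let}\qquad x=\frac1{1-t}.$$
The function $\chi$ is additive on exact sequences, and $x$ generates a polynomial subring $\Z[x]$ of $\Z[[t]]$. The Hilbert series of $V$ and $V/\fieldk$ are $x$ and $x-1$. Part (b) identifies $M_n$ with $V\otimes(V/\fieldk)^{\otimes n}$, so part (a) gives
\begin{equation}\label{chi}
\chi(P_n)=x^n,\qquad\chi(M_n)=(x-1)^n.
\end{equation}

\medskip
\begin{center}\textbf{The categorification theorem}\end{center}
\medskip

Let $b\in{}_0B_1$ be a single right sarc, and let $C$ be the complex $P_0\stackrel{b}{\lra}P_1$ in homological degrees $1$ and $0$.

\begin{theorem}[Khovanov--Sazdanovi\'c]\label{main}\leavevmode
\begin{enumerate}
\item Every finitely generated projective $A^-$-module is isomorphic to a finite sum $\bigoplus_nP_n^{a_n}$, with uniquely determined $a_n$. The $P_n$ are indecomposable, and the $L_n$ are all the simple modules up to isomorphism.
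\item $\chi$ induces a ring isomorphism $K_0(A^-)\cong\Z[x]$ with $[P_n]\mapsto x^n$. Moreover, $\dim\Hom(P_n,P_m)=\binom{n+m}{n}$.
\item $C^{\otimes n}$ is a projective resolution of $M_n$, with $\binom ni$ copies of $P_{n-i}$ in degree $i$. The class of $M_n$ is $(x-1)^n$, and $M_n\otimes M_m\cong M_{n+m}$.
\item $P_n$ has a finite filtration with standard subquotients. In any such filtration the number of subquotients isomorphic to $M_m$ is
$$[P_n:M_m]=\binom nm=[M_m:L_n].$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In a nonzero product of two diagrams, each sarc either is already attached to an outer edge or is extended to one by a larc, and all sarcs of the product arise in this way. So the number of sarcs is a grading on $A^-$, with degree zero part $\bigoplus_n\fieldk1_n$. For $F=P_{n_1}\oplus\dots\oplus P_{n_r}$, the algebra $E=\End(F)$, acting on the right, consists of matrices with entries in $1_{n_i}A^-1_{n_j}$. It is graded and finite-dimensional, hence $E_{>0}$ is nilpotent.

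Take an idempotent $e\in E$ with degree zero part $e_0$, which is again an idempotent, and set
$$u=ee_0+(1-e)(1-e_0).$$
Then $u\in1+E_{>0}$ is invertible and $eu=ue_0$, so $Fe\cong Fe_0$. The algebra $E_0$ is a product of matrix algebras over $\fieldk$, one for each distinct $n_i$. Hence $e_0$ is conjugate to a diagonal matrix of zeros and ones, and $Fe\cong\bigoplus_nP_n^{a_n}$. The $a_n$ are the coefficients of the polynomial $\chi(Fe)$, by (\ref{chi}). They are therefore unique, and in particular $P_n$ is indecomposable.

Let $L$ be simple and $0\ne v\in1_nL$. If the submodule $A^-_{>0}v$ were $L$, then $v$ would be fixed by an element of $1_nA^-_{>0}1_n$, which is impossible since such elements are nilpotent. So $A^-_{>0}v=0$ and $L=\fieldk v\cong L_n$. Conversely, each $L_n$ is one-dimensional, hence simple.

(2) By (1) the classes $[P_n]$ generate $K_0(A^-)$. They are sent by $\chi$ to the basis $\{x^n\}$, and $[P_n][P_m]=[P_{n+m}]$. By Lemma~\ref{mono}(a), the dimension of $\Hom(P_n,P_m)=1_nP_m$ is the number of monomials of degree $n$ in $m+1$ variables.

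(3) The complex $C^{\otimes n}$ is the sum of the modules $P_{\epsilon_1}\otimes\dots\otimes P_{\epsilon_n}=P_{\epsilon_1+\dots+\epsilon_n}$ over $\epsilon\in\{0,1\}^n$, each placed in degree equal to the number of zeros in $\epsilon$. Lemma~\ref{mono} identifies such a summand with $V\otimes W_{\epsilon_1}\otimes\dots\otimes W_{\epsilon_n}$, where $W_0=\fieldk$ and $W_1=V$. The component of the differential that changes $\epsilon_i$ from $0$ to $1$ inserts a right sarc, with the usual tensor product sign. By Lemma~\ref{mono}(c) it is the inclusion $W_0\subset W_1$ in the $i$-th place, with that sign. Thus, as complexes of vector spaces,
$$C^{\otimes n}\cong V\otimes(\fieldk\hookrightarrow V)^{\otimes n}.$$
By the K\"unneth formula the homology lies in degree zero. There it is the quotient of $P_n$ by the span of diagrams with a right sarc, that is, the module $M_n$. Since $\chi$ is additive, the class of this or any other finite resolution of $M_n$ is $\chi(M_n)=(x-1)^n$. Finally, $C^{\otimes n}\otimes C^{\otimes m}\cong C^{\otimes(n+m)}$.

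(4) Let $F_m\subset P_n$ be the span of diagrams of width at most $m$, so that $F_{-1}=0$ and $F_n=P_n$. For an $m$-element set $T$ of right endpoints, inserting right sarcs at the points outside $T$ is a module map $P_m\ra P_n$, because it is right multiplication by a diagram. The sum $\bigoplus_TP_m\ra P_n$ of these maps has image $F_m$, which is therefore a submodule. It sends diagrams with a right sarc into $F_{m-1}$, and the other diagrams bijectively to those of width $m$. Hence $F_m/F_{m-1}\cong\bigoplus_TM_m$.

Applying $\chi$ to an arbitrary finite standard filtration gives $x^n=\sum_m[P_n:M_m](x-1)^m$, which forces $[P_n:M_m]=\binom nm$. A basis diagram of $1_nM_m$ is a choice of the left ends of $m$ larcs among $n$ points, so $[M_m:L_n]=\binom nm$ too.
\end{proof}

\begin{remark}
The simple modules have $\chi(L_n)=(1-t)t^n=(x-1)^n/x^{n+1}$. This expression occurs in \cite{KS1} as the informal value of the infinite sum $\sum_{k\ge0}(-1)^k\binom{n+k}{k}[M_{n+k}]$. Since $x-1\in t\Z[[t]]$, the sum converges in $\Z[[t]]$, and the binomial series shows that it equals $\chi(L_n)$.
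\end{remark}

\section{The modified algebra $A^+$}\label{plus}

The second algebra of \cite{KS1}, denoted $A^+$, has the same basis, but floating arcs in a product are erased instead of making it zero. Define $P_n$, $M_n$, $C$, $\chi$ and the tensor product as before. Inserting a right sarc never creates a floating arc. So Lemma~\ref{mono}, formula (\ref{chi}), the resolution $C^{\otimes n}$ and the filtration $F_m$ carry over to $A^+$ with the same proofs. This is enough to recover the description of $A^+$-modules in \cite{KS1}. Semisimplicity of the planar rook algebras $1_nA^+1_n$ over $\mathbb{C}$ was shown earlier by Flath, Halverson and Herbig \cite{FHH}.

\begin{prop}
Over $A^+$ the modules $M_n$ are projective, simple and pairwise non-isomorphic, and every module is a direct sum of them. We have $P_n\cong\bigoplus_mM_m^{\binom nm}$, and $\chi$ induces a ring isomorphism $K_0(A^+)\cong\Z[x]$ with $[P_n]\mapsto x^n$ and $[M_n]\mapsto(x-1)^n$.
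\end{prop}

\begin{proof}
If $a\in{}_1B_0$ is a single left sarc, then $ba=1_0$, so the differential of $C$ is a split injection. Thus $M_1$ is projective and $C$ is homotopy equivalent to it. It follows that $M_n=H_0(C^{\otimes n})\cong M_1^{\otimes n}$ is projective, and that the filtration of $P_n$ splits. Consequently
$$\binom nm=\dim\Hom(P_n,M_m)=\sum_j\binom nj\dim\Hom(M_j,M_m).$$
The identity map of $M_m$ already accounts for the left side. Taking $n\ge j,m$ gives $\dim\Hom(M_j,M_m)=\delta_{jm}$.

A nonzero submodule of $M_m$ receives a nonzero map from some $P_n$, hence from some $M_j$. This map must be a nonzero multiple of the identity of $M_m$, so $M_m$ is simple. Every module is a quotient of a sum of $P_n$'s and is therefore a direct sum of $M_m$'s. By (\ref{chi}), $\chi$ takes the generators $[M_m]$ of $K_0(A^+)$ to a basis of $\Z[x]$, so it is bijective. The classes $[P_n]$ then form a basis as well, and $\chi$ is multiplicative on them.
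\end{proof}

\end{document}
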